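\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\TG}{\textsf{TG}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}

\title{Greedy Is Not Optimal for Online Hypergraph Matching\\ with Edge Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

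\begin{abstract}
In online hypergraph matching, also called online set packing, edges with at most $k$ vertices arrive in adversarial order. Each must be accepted or rejected on arrival, and the accepted edges must be disjoint. Greedy is $1/k$-competitive. For graphs ($k=2$), no randomized algorithm does better, and whether the same is true for any $k\ge3$ has been open. We show that it is false for every $k\ge3$: a polynomial-time randomized algorithm beats $1/k$ by a positive constant that depends only on $k$, even against the fractional optimum. The constant is extremely small. The algorithm adds a small greedy part to a randomized covering rule, and the analysis is information-theoretic.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{sec:intro}
In online hypergraph matching, edges $e_1,e_2,\dots,e_T$ are revealed one at a time. Each is a set of at most $k$ vertices. An edge can be accepted only when it arrives, and only if it is disjoint from all edges accepted earlier. The goal is to accept as many edges as possible. This is the basic model of admission control for requests that need a bundle of resources, such as the legs of an itinerary or the items of a single-minded bidder \cite{TU24}.

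We consider an oblivious adversary. An algorithm is \emph{$\alpha$-competitive} if, on every instance, the expected size of its matching is at least $\alpha$ times the size of a maximum matching. Greedy accepts every edge that it can. It is $1/k$-competitive, and no deterministic algorithm has a better ratio.

Can randomization help? For graphs this was a long-standing question, and Gamlath, Kapralov, Maggiori, Svensson and Wajc \cite{GKMSW19} answered it in the negative: $1/2$ is optimal under edge arrivals, even for fractional algorithms on bipartite graphs. For larger $k$, Tr\"obst and Udwani \cite{TU24} showed that no randomized algorithm beats $(2+o(1))/k$, which leaves room for a constant factor at most. To our knowledge, no guarantee above $1/k$ under adversarial edge arrivals was known for any $k\ge3$.

\paragraph{The Main Obstacles.} The usual ways to beat Greedy are to randomize the choice among the options of an arrival, or to round a fractional algorithm. Under edge arrivals there is a single option, so there is nothing to rank. Rounding is very lossy, since the optimal fractional ratio is $(1\pm o(1))/\ln k$ \cite{TU24}. What remains is to reject available edges at random.

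The effects of such a rejection are hard to track. In bipartite matching, analyses of Ranking \cite{KVV90,DJK13} and of its extensions \cite{Udw26} compare two runs that differ in one resource, and one of the runs always has a superset of the other's available resources. In a hypergraph, rejecting an edge frees $k$ vertices. Each of them may admit a new edge, which blocks $k-1$ further vertices, and so on. The difference between two runs can grow exponentially and has no sign. Finally, any proof must break down at $k=2$.

\subsection{Our Results}\label{sec:results}
We analyze an algorithm that we call Tempered Greedy (\TG). It discards some edges according to a test that depends only on the input so far. It accepts each remaining edge, if available, with probability $1.1/k$.

\begin{informal}[Informal]
For every $k\ge3$ there is a constant $\eps_k>0$ such that:
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
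\item \TG\ is $(1/k+\eps_k)$-competitive under adversarial edge arrivals, even against the maximum fractional matching.
\item An implementation of \TG\ that runs in polynomial time for fixed $k$ is $(1/k+\eps_k/2)$-competitive.
\end{enumerate}
\end{informal}

The formal statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}. Together with \cite{GKMSW19}, they settle the question for all $k$: \emph{Greedy is optimal among randomized algorithms if and only if $k\le2$.} The guarantee carries over when edges are revealed in batches, for instance under vertex arrivals, because a batch can be processed one edge at a time.

The result is qualitative. Our bound on $1/\eps_k$ is a tower of exponentials of height $O(k)$, and we do not determine the optimal ratio for any $k\ge3$. For \TG\ itself, the advantage really is small, as we prove in Appendix~\ref{app:ub}.

\begin{proposition}\label{prop:ub}
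If $k-1$ is a prime power, then the competitive ratio of \TG\ is at most $\frac1k\big(1+0.1\,e^{-(k-2)}\big)$.
\end{proposition}

\subsection{Technical Overview}\label{sec:overview}
Let $y(a)$ be the probability that vertex $a$ is matched, and let $\ALG$ be the expected size of the matching, so that $\sum_ay(a)=k\,\ALG$. If $\sum_{a\in e}y(a)\ge1$ for every edge $e$, then $y$ is a fractional vertex cover and the algorithm is $1/k$-competitive. One way to obtain this inequality is the following \emph{covering rule}: if the expected number of matched vertices in the arriving edge is at most $1$ and the edge is available, accept it with probability $1/k$.

Informally, call an edge a \emph{tie} if, with probability close to $1$, exactly one of its vertices is matched. On a tie the covering inequality is nearly tight, and the algorithm can do nothing about it, since the edge is almost never available.

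\begin{example}[Building Ties]\label{ex:tie}
Let $k=3$. First the edges $abc$, $ab'c'$, $a'bc'$ and $a'b'c$ arrive. Any two of them share one vertex, so at most one is accepted. Then three disjoint edges arrive, consisting of the pairs $aa'$, $bb'$ and $cc'$, each with a new third vertex. If one of the first four edges was accepted, it meets each of the last three exactly once. So an algorithm that is very likely to accept one of the first four edges faces three ties, and its ratio is close to $1/3$.
\end{example}

Our plan is to gain on every edge that is not a tie, and to prove that the adversary cannot turn the whole optimum into ties. Two of our ideas have parallels in Udwani's recent work on bipartite matching with stochastic rewards \cite{Udw26}.

\paragraph{A Greedy Part.} The first idea is to mix Greedy into a randomized rule, because Greedy does well away from ties and randomization is needed only near them. In \cite{Udw26}, a tie is a pair of edges with almost the same expected reward, and the greedy part is added to a Ranking price. We add it to the covering rule. If the arriving edge is available with probability $c$, we raise the cutoff from $1$ to $1+0.1c$ and the acceptance probability from $1/k$ to $1.1/k$. Every edge is then covered with a surplus of $0.1c$. Consequently, if the ratio is close to $1/k$, almost all edges of the optimum are ties.

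\paragraph{Averaging over Thresholds.} The second idea is an auxiliary dual. In \cite{Udw26}, the gain from a match is replaced by its average over the random threshold of that arrival. This is free, because the arrivals at which it is done are selected without looking at their own thresholds. We need to average after conditioning on a \emph{summary} of the run, which may depend on all the thresholds. This is no longer free, but the total cost is controlled by the entropy of the summary (Lemma~\ref{lem:avg}). This bound replaces the comparison of two runs.

\paragraph{The Analysis.} The rest of the proof consists of two statements that contradict each other.

First, \emph{no summary of small entropy predicts which vertices are matched} (Section~\ref{sec:hard}). We accept an edge only when the values $y(a)$ of its vertices sum to about $1$ or less. So $\frac12\sum_ay(a)^2$ grows by roughly at most $1$ per accepted edge, and $\sum_ay(a)^2$ is roughly at most $2\,\ALG$. A slightly weaker bound survives conditioning on a summary. If the summary predicted the matching, the conditional probabilities would be $0$ or $1$, and their squares would sum to $k\,\ALG$. This is where we need $k>2$.

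Second, \emph{if the optimum consists of ties, such a summary exists} (Section~\ref{sec:easy}). Each edge is rejected with constant probability, so a tie can be built only through a long series of attempts, of which the late ones rarely matter. The late attempts are themselves nearly ties, and the cutoff keeps them from reusing a pair of vertices too often. Hence some vertex of the tie lies in many near-ties that are otherwise disjoint. Each of them reveals whether that vertex is matched, so a sparse random sample of vertices reveals it too. We set this vertex aside and repeat the argument on the rest of the edge, $k$ times in all.

\subsection{Related Work}\label{sec:related}
\paragraph{Edge Arrivals in Graphs.} The bound of $1/2$ in \cite{GKMSW19} uses graphs of large degree. Better ratios are possible for restricted graphs \cite{BST19,PS26}. They are also possible when edges arrive in random order \cite{GS17,FLY26}, and in that model \cite{GS17} also beats $1/k$ for the intersection of $k$ matroids.

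\paragraph{Hypergraphs.} The closest works are those of Tr\"obst and Udwani \cite{TU24}, whose model we study, and of Borst, Kashaev and Koh \cite{BKK24}. The latter consider the easier model in which a vertex arrives with all its edges. For $k=3$ they show that the optimal fractional ratio is $(e-1)/(e+1)\approx0.4621$, which is therefore an upper bound in our model. They beat Greedy integrally when arriving vertices have bounded degree, and ask whether this is possible in general. Fractional algorithms with ratio $\Omega(1/\log k)$ go back to Buchbinder and Naor \cite{BN09}. Our quadratic potential is in the spirit of their convex prices.

\paragraph{Contention Resolution.} It is standard in online contention resolution to base decisions on the algorithm's own availability probabilities and to estimate these by simulation. Ezra, Feldman, Gravin and Tang \cite{EFGT22} and Ma, MacRury and Zhang \cite{MMZ24} improve on the union bound by showing that two vertices of an edge are sometimes both matched. There, a fractional solution is given in advance, and every edge is available with probability bounded away from zero. Neither holds here.

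\paragraph{Information-Theoretic Tools.} Lemma~\ref{lem:avg} is a martingale version of the bounds on selection bias of Russo and Zou \cite{RZ20}. Conditioning on a sparse random sample of variables is borrowed from the pinning and correlation rounding arguments of \cite{Mon08,RT12}. We prove what we need directly. The only external tools that we use are Jensen's and Hoeffding's inequalities and basic properties of entropy.

\paragraph{Outline.} Section~\ref{sec:model} defines the algorithm. Section~\ref{sec:main} states the results and reduces them to two propositions, which are proved in Sections~\ref{sec:hard} and~\ref{sec:easy}. Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:poly} gives the efficient implementation, and Appendix~\ref{app:ub} proves Proposition~\ref{prop:ub}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Setting.} Fix $k\ge3$ and a sequence of nonempty edges $e_1,\dots,e_T$, where $T\ge1$ and repetitions are allowed. By padding each edge with new vertices, we assume that $|e_t|=k$. The algorithm needs to know only $k$ in advance.

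\paragraph{The Benchmark.} Let $w$ be a maximum fractional matching, so that $w\ge0$ and
\[
m_a:=\sum_{s:\,a\in e_s}w_s\le1\quad\text{for every vertex }a.
\]
Its value $\LP:=\sum_sw_s$ is at least the size of any matching. In particular $\ALG\le\LP$. Note that $\sum_am_a=k\,\LP$.

\paragraph{Gaps and Overlaps.} For $t\in[T+1]$, let $Z_t(a)$ indicate that $a$ belongs to an accepted edge among $e_1,\dots,e_{t-1}$, and let $y_t(a):=\E[Z_t(a)]$. We drop the subscript when $t=T+1$. For a set $Q$ of vertices, $Z_t(Q)$ and $y_t(Q)$ denote sums over $Q$. The \emph{gap} and the \emph{overlap} of $e_t$ are
\[
c_t:=\Pr[Z_t(e_t)=0],\qquad o_t:=\E\big[(Z_t(e_t)-1)^+\big].
\]
They satisfy
\begin{equation}\label{eq:level}
y_t(e_t)=1-c_t+o_t .
\end{equation}

\paragraph{Tempered Greedy (\TG).} Let $r:=1.1/k$, and draw independent thresholds $z_t\sim U[0,1]$.
\begin{quote}
When $e_t$ arrives, label it \emph{live} if $o_t\le1.1\,c_t$. Accept $e_t$ if it is live, $Z_t(e_t)=0$ and $z_t\le r$.
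\end{quote}
By \eqref{eq:level}, the test is the same as $y_t(e_t)\le1+0.1c_t$. The numbers $c_t$ and $o_t$ are averages over all outcomes of the earlier thresholds. So the labels are determined by the input and are not random. To allow for estimated values, we analyze a slightly more general rule.

\begin{definition}[Valid Labeling]\label{def:valid}
Let $\tau\ge0$. A fixed labeling of the edges is \emph{$\tau$-valid} if, when \TG\ is run with these labels, every live edge has $o_t\le1.1c_t$ and every other edge has $o_t\ge1.1c_t-\tau$.
\end{definition}

The exact test gives a $0$-valid labeling. From now on we fix a $\tau$-valid labeling, and probabilities are over the thresholds. Let
\[
A_t:=\one\{e_t\text{ is live and }Z_t(e_t)=0\},\qquad X_t:=A_t\one\{z_t\le r\},\qquad x_t:=\E[X_t].
\]
We call $x_t$ the \emph{mass} of $e_t$. It is $rc_t$ for a live edge and $0$ otherwise. We have $\ALG=\sum_tx_t$ and $\sum_ay(a)=k\,\ALG$.

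\paragraph{Summaries.} A \emph{summary} is a function $S$ of $(z_1,\dots,z_T)$ that takes finitely many values. We write $H(S)$ for its entropy in nats. Summaries are used only in the analysis. The error in predicting the final status of vertex $a$ from $S$ is
\[
\err(a\mid S):=\min_{\phi}\ \Pr[\phi(S)\ne Z(a)],
\]
where $\phi$ ranges over $\{0,1\}$-valued functions. Guessing $0$ shows that $\err(a\mid S)\le y(a)\le1$. Combining two summaries into a pair cannot increase the error, and $H(S,S')\le H(S)+H(S')$.

\section{Statements of Main Results and the Dual Certificate}\label{sec:main}

For $\delta\in(0,1)$ let
\begin{equation}\label{eq:Nrho}
N(\delta):=\lceil\delta^{1-2k}\rceil,\qquad \rho(\delta):=\frac\delta4\,(k+2)^{-k^2N(\delta)} .
\end{equation}
Set $\eta_k:=(400k)^{-2}$ and, for $j=k,k-1,\dots,1$,
\begin{equation}\label{eq:eta}
\delta_j:=\frac{\eta_j}{6k^2},\qquad \eta_{j-1}:=\Big(\frac{\delta_j\,\rho(\delta_j)}{176(k+1)}\Big)^2 .
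\end{equation}
Finally, let $\eps_k:=\eta_0$. Observe that $\eta_{j-1}\le\delta_j\le\eta_j$. Since $\ln(1/\eta_{j-1})\le\eta_j^{-O(k)}$, the number $1/\eps_k$ is bounded by a tower of height $O(k)$.

\begin{theorem}\label{thm:main}
Let $k\ge3$. With any $\tau$-valid labeling, where $\tau\le\eps_k$, \TG\ satisfies $\ALG\ge(1/k+\eps_k)\,\LP$.
\end{theorem}

\begin{corollary}\label{cor:poly}
For every fixed $k\ge3$, there is a polynomial-time randomized online algorithm whose expected matching size is at least $(1/k+\eps_k/2)\,\LP$.
\end{corollary}

The corollary is proved in Appendix~\ref{app:poly}.

\subsection{Dual Certificate and Reduction to a Prediction Problem}\label{sec:dual}
We use $y$ as the dual solution. The next lemma shows what the greedy part buys: unless we already beat $1/k$, most of the benchmark consists of ties.

\begin{lemma}\label{lem:slack}
We always have $\ALG\ge(1-\tau)\,\LP/k$. If $\tau\le\eps$ and $\ALG\le(1/k+\eps)\,\LP$, then
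\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\sum_sw_s\Pr[Z(e_s)\ne1]\le21(k+1)\,\eps\,\LP$;
\item $\sum_a(1-m_a)\,y(a)\le(k+1)\,\eps\,\LP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_s:=y(e_s)-1+\tau$. If $e_s$ is live, then \eqref{eq:level} gives
\[
y(e_s)\ \ge\ y_s(e_s)+kx_s\ =\ 1-c_s+o_s+1.1c_s\ \ge\ 1+0.1c_s .
\]
Otherwise $y(e_s)\ge1-c_s+o_s\ge1+0.1c_s-\tau$. In both cases $\sigma_s\ge0.1c_s\ge0$. Since $\sum_sw_sy(e_s)=\sum_am_ay(a)$,
\[
\sum_sw_s\sigma_s+\sum_a(1-m_a)\,y(a)\ =\ k\,\ALG-(1-\tau)\,\LP .
\]
Both sums are nonnegative, which gives the first claim. Under the additional hypotheses the right side is at most $(k+1)\eps\,\LP$, which gives (B). Part (A) follows from
\[
\Pr[Z(e_s)\ne1]\ \le\ \E\,|Z(e_s)-1|\ =\ y(e_s)-1+2\Pr[Z(e_s)=0]\ \le\ \sigma_s+2c_s\ \le\ 21\sigma_s .\qedhere
\]
\end{proof}

The theorem follows from two opposing bounds on the prediction error.

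\begin{proposition}\label{prop:hard}
Let $\eta\in(0,1]$. Every summary $S$ with $H(S)\le\eta\,\LP$ satisfies
\[
\sum_a\err(a\mid S)\ \ge\ 0.12\,(k-2)\,\ALG-8k\sqrt\eta\;\LP .
\]
\end{proposition}

\begin{proposition}\label{prop:easy}
If $\tau\le\eps_k$ and $\ALG\le(1/k+\eps_k)\,\LP$, then there is a summary $S$ with $H(S)\le\eta_k\LP$ and
\[
\sum_a\err(a\mid S)\ \le\ (k+2)\,\eta_k\,\LP .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails, and take $S$ from Proposition~\ref{prop:easy}. Its total error is less than $0.01\,\LP$. On the other hand, Lemma~\ref{lem:slack} and $k\ge3$ give
\[
0.12(k-2)\,\ALG\ \ge\ 0.04(1-\tau)\,\LP\ \ge\ 0.03\,\LP .
\]
Also $8k\sqrt{\eta_k}=0.02$. So Proposition~\ref{prop:hard} says that the total error is at least $0.01\,\LP$, a contradiction.
\end{proof}

\section{Short Summaries Cannot Predict the Matching}\label{sec:hard}

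\subsection{Averaging over Thresholds}
Whether $e_t$ is available depends only on $z_1,\dots,z_{t-1}$. So the average of $X_t$ over its own threshold is $rA_t$. Let
\[
\Delta_t:=X_t-rA_t .
\]
If a weight does not depend on $z_t$, then its product with $\Delta_t$ has mean zero, which is the situation in \cite{Udw26}. The next lemma allows the weights to depend on every threshold, as long as they do so through a summary of small entropy.

\begin{lemma}\label{lem:avg}
Let $\eta\in(0,1]$, let $S$ be a summary with $H(S)\le\eta\,\LP$, and let $\phi_1,\dots,\phi_T$ be functions of $S$ with values in $[0,1]$. Then
\[
\sum_t\E[\phi_t(S)\,\Delta_t]\ \le\ 2\sqrt\eta\;\LP .
\]
\end{lemma}
\begin{proof}
Let $\lambda:=\sqrt\eta$. For each value $v$ that $S$ takes with positive probability, let
\[
Y_v:=\sum_t\big(\lambda\,\phi_t(v)\,\Delta_t-\lambda^2rA_t\big).
\]
Here $\phi_t(v)$ is a constant. Given $z_1,\dots,z_{t-1}$, the variable $\Delta_t$ has mean $0$, absolute value at most $1$ and second moment at most $rA_t$. Using $e^u\le1+u+u^2$ for $|u|\le1$,
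\[
\E\big[e^{\lambda\phi_t(v)\Delta_t}\bigm| z_1,\dots,z_{t-1}\big]\ \le\ 1+\lambda^2rA_t\ \le\ e^{\lambda^2rA_t}.
\]
Applying this for $t=T,\dots,1$ gives $\E[e^{Y_v}]\le1$. By Jensen's inequality,
\[
\E[Y_v\mid S=v]\ \le\ \ln\E[e^{Y_v}\mid S=v]\ \le\ \ln\frac1{\Pr[S=v]} .
\]
Average over $v$, and use $\sum_t\E[rA_t]=\ALG\le\LP$. We obtain
\[
\lambda\sum_t\E[\phi_t(S)\Delta_t]\ \le\ \lambda^2\,\ALG+H(S)\ \le\ 2\eta\,\LP .\qedhere
\]
\end{proof}

\subsection{The Auxiliary Dual}
We first record an elementary inequality. Its constants explain the choice of $1.1$ in the algorithm.

\begin{lemma}\label{lem:elem}
If $c\in[0,1]$ and $0\le o\le(k-1)(1-c)$, then $c\,o-0.45\,c^2\le0.4(k-2)\,o$.
\end{lemma}
\begin{proof}
Let $\mu:=0.4(k-2)$. The claim is immediate if $c\le\mu$, and this covers all $k\ge5$. If $c>\mu$, it suffices to show that $(k-1)(1-c)(c-\mu)\le0.45c^2$. For $k=3$ this follows from
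\[
0.45c^2-2(1-c)(c-0.4)=\tfrac1{20}(7c-4)^2 .
\]
For $k=4$ we have $c>0.8$, so $3(1-c)(c-0.8)\le0.03\le0.45c^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Define the auxiliary dual $\bar y_t(a):=\E[Z_t(a)\mid S]$. For a live edge $e_t$, define the conditional gap, overlap and mass
\[
\bar c_t:=\E[A_t\mid S],\qquad \bar o_t:=\E\big[(Z_t(e_t)-1)^+\mid S\big],\qquad \bar x_t:=\E[X_t\mid S].
\]
All of these are functions of $S$. As in \eqref{eq:level}, $\bar y_t(e_t)=1-\bar c_t+\bar o_t$. Since $Z_t(e_t)\le k$, we also have $\bar o_t\le(k-1)(1-\bar c_t)$.

Consider the potential $\frac12\sum_a\bar y_t(a)^2$, which starts at $0$. It does not change at an edge that is not live. At a live edge, each of $k$ coordinates increases by $\bar x_t$, so the potential increases by $F_t(\bar x_t)$, where
\[
F_t(x):=x\,\bar y_t(e_t)+\tfrac k2x^2 .
\]

\emph{The averaged increase.} Suppose first that $\bar x_t$ is replaced by $r\bar c_t$. Since $kr/2=0.55$, Lemma~\ref{lem:elem} gives
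\[
F_t(r\bar c_t)\ =\ r\big(\bar c_t+\bar c_t\bar o_t-0.45\,\bar c_t^{\,2}\big)\ \le\ r\big(\bar c_t+0.4(k-2)\,\bar o_t\big).
\]
Take expectations and use $o_t\le1.1c_t$. This gives $\E[F_t(r\bar c_t)]\le\big(1+0.44(k-2)\big)\,x_t$.

\emph{The cost of averaging.} We have $\bar x_t-r\bar c_t=\E[\Delta_t\mid S]$, and therefore
\[
F_t(\bar x_t)-F_t(r\bar c_t)\ =\ \E[\Delta_t\mid S]\cdot\Big(\bar y_t(e_t)+\tfrac k2(\bar x_t+r\bar c_t)\Big).
\]
The second factor is a function of $S$ with values in $[0,2k]$. By Lemma~\ref{lem:avg}, the expectations of these differences sum to at most $4k\sqrt\eta\,\LP$.

Combining the two bounds and multiplying by $2$,
\begin{equation}\label{eq:squares}
\sum_a\E\big[\bar y(a)^2\big]\ \le\ \big(2+0.88(k-2)\big)\,\ALG+8k\sqrt\eta\;\LP .
\end{equation}
The best predictor of $Z(a)$ guesses the more likely value, so
\[
\err(a\mid S)\ =\ \E\big[\min\{\bar y(a),1-\bar y(a)\}\big]\ \ge\ \E\big[\bar y(a)(1-\bar y(a))\big]\ =\ y(a)-\E\big[\bar y(a)^2\big].
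\]
Sum over $a$, and use $\sum_ay(a)=k\,\ALG$ and \eqref{eq:squares}.
\end{proof}

\section{Ties Make the Matching Predictable}\label{sec:easy}

\subsection{What We Need from a Live Edge}
We use the test for being live through two consequences. A live edge of small mass is a tie when it arrives. Also, a pair of vertices can be reused only by edges that are heavy compared with all its earlier uses.

\begin{lemma}\label{lem:live}
Let $e_t$ be live.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\Pr[Z_t(e_t)\ne1]\le2k\,x_t$.
\item For any two distinct vertices $a,u\in e_t$, the earlier edges that contain both have total mass at most $k\,x_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_t=kx_t/1.1$ and $\Pr[Z_t(e_t)\ge2]\le o_t\le1.1c_t=kx_t$. Part (A) follows. For (B), at most one of the earlier edges containing $a$ and $u$ is accepted, and if one is, then $Z_t(e_t)\ge2$.
\end{proof}

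\subsection{Pinned Vertices}
Throughout this subsection and the next, fix $\delta\in(0,1)$, and write $N=N(\delta)$ and $\rho=\rho(\delta)$.

\begin{definition}[Pinned Vertex]\label{def:pinned}
A live edge $e_t\ni a$ is \emph{late for $a$} if $y(a)-y_t(a)\le\delta$. The vertex $a$ is \emph{$\delta$-pinned} if there are $N$ edges that are late for $a$, any two of which intersect exactly in $\{a\}$.
\end{definition}

A single short summary predicts almost all pinned vertices.

\begin{lemma}\label{lem:pin}
There is a summary $S'$ with
\[
H(S')+\sum_{a\ \delta\text{-pinned}}m_a\err(a\mid S')\ \le\ 5k^2\delta\,\LP .
\]
\end{lemma}
\begin{proof}
\emph{Records.} For a vertex $u$ and $1\le j\le\lfloor y(u)/\delta\rfloor$, let $t_j$ be the first time with $y_{t_j}(u)\ge j\delta$. The \emph{record} of $u$ is the vector $(Z_{t_j}(u))_j$. It is a nondecreasing $0/1$ vector, so its entropy is at most $\ln(1+y(u)/\delta)\le y(u)/\delta$.

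The record gives an estimate of $Z_t(u)$ for every $t$. Let $j=\lfloor y_t(u)/\delta\rfloor$, and use $Z_{t_j}(u)$, or $0$ if $j=0$. This estimate is at most $Z_t(u)$ and has expectation at least $j\delta>y_t(u)-\delta$. So it is wrong with probability at most $\delta$.

\emph{The sample.} Form a set $R$ by including each vertex independently with probability $\delta^2$. For a fixed $R$, let $S_R$ be the summary that lists the records of the vertices in $R$. Then
\[
\E_R[H(S_R)]\ \le\ \delta^2\sum_u\frac{y(u)}\delta\ \le\ k\delta\,\LP .
\]

\emph{The prediction.} Let $a$ be pinned. Suppose that one of its $N$ edges, say $e_t$, satisfies $e_t\setminus\{a\}\subseteq R$. Guess $Z(a)=1$ if and only if the estimates of $Z_t(u)$ are $0$ for all $u\in e_t\setminus\{a\}$. The guess is correct unless one of the following happens.
\begin{itemize}[leftmargin=*]
\item $Z(a)\ne Z_t(a)$. This has probability at most $\delta$, because $e_t$ is late for $a$.
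\item $Z_t(e_t)\ne1$. Since $x_t\le y(a)-y_t(a)\le\delta$, this has probability at most $2k\delta$ by Lemma~\ref{lem:live}(A).
\item One of the $k-1$ estimates is wrong. This has probability at most $(k-1)\delta$.
\end{itemize}
So $\err(a\mid S_R)\le3k\delta$ for such an $R$. The $N$ sets $e_t\setminus\{a\}$ are disjoint. Hence the probability that $R$ contains none of them is
\[
(1-\delta^{2k-2})^N\le e^{-1/\delta}\le\delta .
\]
It follows that $\E_R[\err(a\mid S_R)]\le4k\delta$. As $\sum_am_a=k\,\LP$, the expectation over $R$ of the quantity in the lemma is at most $(k+4k^2)\delta\,\LP$. Fix an $R$ that attains this bound.
\end{proof}

\subsection{Cliffs}
If no vertex of a set $Q$ is pinned, the attempts to match $Q$ must stop abruptly.

\begin{definition}[Cliff]\label{def:cliff}
A live edge $e_t$ that meets $Q$ is a \emph{cliff} for $Q$ if $x_t\ge\rho$ and the later edges that meet $Q$ have total mass at most $x_t$.
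\end{definition}

\begin{lemma}\label{lem:tri}
For every set $Q$ of at most $k$ vertices, at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y(a)\le\delta$ for every $a\in Q$;
\item $Q$ contains a $\delta$-pinned vertex;
\item $Q$ has a cliff.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) and (ii) fail. List the live edges that meet $Q$ in order of arrival. Their total mass exceeds $\delta$. Let $\mathcal W$ be the longest suffix of the list whose mass is at most $\delta$, and let $e_t$ be the edge just before it. If the mass of $\mathcal W$ is at most $x_t$, then $x_t>\delta/2\ge\rho$, and $e_t$ is a cliff. So assume that the mass of $\mathcal W$ exceeds $x_t$. Then it exceeds $\delta/2$.

\emph{Few pairs cover $\mathcal W$.} Let $a\in Q$. Every edge of $\mathcal W$ that contains $a$ is late for $a$. Among these edges, take a maximal family in which any two intersect exactly in $\{a\}$. It has fewer than $N$ members, because $a$ is not pinned. By maximality, every edge of $\mathcal W$ that contains $a$ also contains another vertex from the union of this family. So there are at most $k^2N$ pairs of vertices such that every edge of $\mathcal W$ contains one of them.

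Assign each edge of $\mathcal W$ to one such pair. This splits $\mathcal W$ into $M\le k^2N$ nonempty classes. Call the last edge of a class its \emph{leader}. By Lemma~\ref{lem:live}(B), the mass of a class is at most $k+1$ times the mass of its leader.

\emph{Some leader is a cliff.} Let $b_1,\dots,b_M$ be the masses of the leaders in order of arrival. Let $B_i:=b_i+\dots+b_M$ and $B_{M+1}:=0$. Then $(k+1)B_1\ge\delta/2$. Let $i$ be the first index with $b_i\ge(k+1)B_{i+1}$. It exists because $i=M$ qualifies.

Every edge of $\mathcal W$ after the $i$th leader belongs to the class of a later leader. So these edges have total mass at most $(k+1)B_{i+1}\le b_i$. Moreover, $B_\ell\le(k+2)B_{\ell+1}$ for all $\ell<i$, and $B_i\le2b_i$. Hence
\[
b_i\ \ge\ \frac{B_1}{2(k+2)^{M-1}}\ \ge\ \frac{\delta}{4(k+2)^M}\ \ge\ \rho .
\]
Thus the $i$th leader is a cliff.
\end{proof}

Rejecting a cliff is not made up for later. So the final status of $Q$ is correlated with the threshold of the cliff.

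\begin{lemma}\label{lem:cliff}
If $e_t$ is a cliff for $Q$, and $W:=\one\{Z(Q)\ge1\}$, then
\[
\E[W\Delta_t]\ \ge\ \rho/4-\Pr[Z(Q)\ge2].
\]
\end{lemma}
\begin{proof}
If $e_t$ is accepted then $W=1$, so $\E[W\Delta_t]=x_t-r\,\E[WA_t]$. When $W=1$, some accepted edge meets $Q$. It is either $e_t$, a later edge or an earlier edge. Therefore
\[
\E[WA_t]\ \le\ x_t+x_t+\Pr[A_t=1,\ Z_t(Q)\ge1].
\]
The last event does not depend on $z_t$. If it occurs and $z_t\le r$, then $e_t$ is accepted and matches a second vertex of $Q$. So $r\Pr[A_t=1,\ Z_t(Q)\ge1]\le\Pr[Z(Q)\ge2]$. The lemma follows since $x_t\ge\rho$ and $1-2r\ge1-2.2/3>1/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:easy} (Peeling)}
Assume that $\tau\le\eps_k$ and $\ALG\le(1/k+\eps_k)\,\LP$. We predict the vertices of each edge one at a time.

\begin{lemma}\label{lem:peel}
For each $j\in\{0,\dots,k\}$, there are a summary $S_j$ and sets $P_s\subseteq e_s$ of size $j$, for $s\in[T]$, such that
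\[
H(S_j)\le\eta_j\,\LP\qquad\text{and}\qquad\sum_sw_s\sum_{a\in P_s}\err(a\mid S_j)\le\eta_j\,\LP .
\]
\end{lemma}
\begin{proof}
For $j=0$, take a constant summary and empty sets. Let $j\ge1$, and let $S=S_{j-1}$ and the sets $P_s$ satisfy the claim for $j-1$. Write
\[
\eta=\eta_{j-1},\qquad \delta=\delta_j,\qquad \rho=\rho(\delta),\qquad Q_s:=e_s\setminus P_s .
\]
Each $Q_s$ is nonempty. Let $\mathcal C$ be the set of indices $s$ for which $Q_s$ has a cliff. For $s\in\mathcal C$, fix one cliff $e_{t(s)}$.

\emph{Step 1: cliffs are rare.} We show that $\sum_{s\in\mathcal C}w_s\le\delta\,\LP$. Let $W_s:=\one\{Z(Q_s)\ge1\}$. Let $\Phi_s$ indicate that the optimal guesses from $S$ are $0$ for all vertices of $P_s$. This is a function of $S$. If these guesses are correct and $Z(e_s)=1$, then $\Phi_s=W_s$. Hence
\[
\Pr[\Phi_s\ne W_s]\ \le\ d_s:=\Pr[Z(e_s)\ne1]+\sum_{a\in P_s}\err(a\mid S).
\]
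By Lemma~\ref{lem:slack}(A), the induction hypothesis and $\eps_k\le\eta$,
\begin{equation}\label{eq:dsum}
\sum_sw_sd_s\ \le\ \big(21(k+1)+1\big)\,\eta\,\LP .
\end{equation}
We also have $\Pr[Z(Q_s)\ge2]\le d_s$ and $|\Delta_t|\le1$. So Lemma~\ref{lem:cliff} gives
\begin{equation}\label{eq:corr}
\E[\Phi_s\Delta_{t(s)}]\ \ge\ \rho/4-2d_s\qquad\text{for every }s\in\mathcal C .
\end{equation}

A short summary cannot be correlated with many thresholds in this way. To see this, let
\[
\phi_t(S):=\frac1k\sum_{s\in\mathcal C:\ t(s)=t}w_s\Phi_s .
\]
Every $e_s$ in this sum meets $e_t$, so the weights $w_s$ add up to at most $\sum_{a\in e_t}m_a\le k$. Thus $\phi_t\in[0,1]$, and Lemma~\ref{lem:avg} gives
\[
\sum_{s\in\mathcal C}w_s\,\E[\Phi_s\Delta_{t(s)}]\ \le\ 2k\sqrt\eta\;\LP .
\]
Combining this with \eqref{eq:dsum}, \eqref{eq:corr} and $\eta\le\sqrt\eta$,
\[
\frac\rho4\sum_{s\in\mathcal C}w_s\ \le\ \big(2k+42(k+1)+2\big)\sqrt\eta\;\LP\ =\ 44(k+1)\sqrt\eta\;\LP\ =\ \frac{\rho\,\delta}4\,\LP ,
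\]
where the last equality is \eqref{eq:eta}.

\emph{Step 2: predicting one more vertex.} Take $S'$ from Lemma~\ref{lem:pin} for this $\delta$, and let $S_j:=(S,S')$. We move one vertex from $Q_s$ to $P_s$, for every $s$. By Lemma~\ref{lem:tri}, there are three cases.
\begin{itemize}[leftmargin=*]
\item \emph{$Q_s$ contains a $\delta$-pinned vertex.} Move that vertex. Over all such $s$, the weighted error increases by at most $\sum_{a\text{ pinned}}m_a\err(a\mid S')\le5k^2\delta\,\LP$.
\item \emph{Otherwise, $y(a)\le\delta$ for all $a\in Q_s$.} Move any vertex. Its error is at most $\delta$, so the total increase is at most $\delta\,\LP$.
\item \emph{Otherwise, $s\in\mathcal C$.} Move any vertex. Its error is at most $1$, so by Step~1 the total increase is at most $\delta\,\LP$.
\end{itemize}
Since $\eta\le\delta$, the new weighted error is at most $(5k^2+3)\delta\,\LP\le6k^2\delta\,\LP=\eta_j\LP$. Likewise, $H(S_j)\le(\eta+5k^2\delta)\,\LP\le\eta_j\LP$.
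\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Take $S=S_k$ in Lemma~\ref{lem:peel}. Then $P_s=e_s$ for every $s$, so $\sum_am_a\err(a\mid S)\le\eta_k\LP$. By $\err(a\mid S)\le y(a)$ and Lemma~\ref{lem:slack}(B),
\[
\sum_a\err(a\mid S)\ \le\ \sum_am_a\err(a\mid S)+\sum_a(1-m_a)\,y(a)\ \le\ \big(\eta_k+(k+1)\eps_k\big)\,\LP\ \le\ (k+2)\,\eta_k\,\LP .\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
The optimality of Greedy under edge arrivals is special to graphs. For every $k\ge3$, a randomized covering rule with a small greedy part does strictly better. Several questions remain.

\paragraph{The Size of the Advantage.} The tower in our bound comes from the $k$ rounds of peeling. Is the true advantage of \TG\ only exponentially small in $k$, as in Proposition~\ref{prop:ub}? Can another algorithm achieve $1/k+1/\mathrm{poly}(k)$? For $k=3$, the optimal ratio is now known to lie strictly above $1/3$ and at most $(e-1)/(e+1)$, and an explicit bound such as $0.34$ would already need new ideas.

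\paragraph{Beyond Hypergraphs.} Greedy is also $1/k$-competitive for the intersection of $k$ matroids when elements arrive in adversarial order. Our proof uses that an accepted edge blocks exactly $k$ vertices. In a general matroid, one accepted element can span many others at once, and we do not know whether $1/k$ can be beaten.

\appendix
\section{A Polynomial-Time Implementation}\label{app:poly}
\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $\tau:=\eps_k$. Given the labels of $e_1,\dots,e_{t-1}$, the number
\[
D_t:=1.1c_t-o_t=\E\big[1.1\cdot\one\{Z_t(e_t)=0\}-(Z_t(e_t)-1)^+\big]
\]
is the mean of a random variable with values in an interval of length at most $2k$. When $e_t$ arrives, simulate the algorithm on $e_1,\dots,e_{t-1}$ with these labels and fresh thresholds,
\[
n_t:=\big\lceil8k^2\tau^{-2}\ln(8t^2/\tau)\big\rceil
\]
times. Let $\hat D_t$ be the empirical mean, and label $e_t$ live if $\hat D_t\ge\tau/2$. For fixed $k$ this takes polynomial time.

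By Hoeffding's inequality, $|\hat D_t-D_t|>\tau/2$ with probability at most $\tau/(4t^2)$, whatever the earlier labels are. So with probability at least $1-\tau/2$, all estimates are within $\tau/2$. In that case live edges have $D_t\ge0$ and all other edges have $D_t\le\tau$, so the labeling is $\tau$-valid.

The labeling is independent of the thresholds of the actual run. We may therefore condition on it and apply Theorem~\ref{thm:main}. The expected size of the matching is at least $(1-\eps_k/2)(1/k+\eps_k)\,\LP\ge(1/k+\eps_k/2)\,\LP$.
\end{proof}

\section{An Upper Bound for Tempered Greedy}\label{app:ub}
\begin{proof}[Proof of Proposition~\ref{prop:ub}]
We generalize Example~\ref{ex:tie} using the standard truncated projective plane. Let $\mathbb F$ be the field with $k-1$ elements. The \emph{columns} are the $k$ sets $\{j\}\times\mathbb F$ for $j\in\mathbb F\cup\{\infty\}$. The \emph{lines} are the $(k-1)^2$ sets
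\[
\{(j,\alpha j+\beta):j\in\mathbb F\}\cup\{(\infty,\alpha)\},\qquad\alpha,\beta\in\mathbb F .
\]
Two distinct lines share exactly one point, and every line meets every column exactly once.

All lines arrive first. Then the columns arrive, each padded with one new vertex. The columns form a matching of size $k$. At most one line is accepted, so every arriving edge has overlap $0$ and is live. No line is accepted with probability
\[
\pi=(1-1.1/k)^{(k-1)^2}\le e^{-(k-2)} .
\]
In that case each column is accepted with probability $1.1/k$, and otherwise every column is blocked. Hence $\ALG=(1-\pi)+1.1\pi=1+0.1\pi$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system (Claude). It has not been independently refereed.

\begin{thebibliography}{GKMSW19}
\small
\bibitem[BKK24]{BKK24} S.~Borst, D.~Kashaev and Z.~K. Koh. Online matching on 3-uniform hypergraphs. arXiv:2402.13227, 2024.

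\bibitem[BN09]{BN09} N.~Buchbinder and J.~Naor. Online primal-dual algorithms for covering and packing. \emph{Mathematics of Operations Research}, 2009.

\bibitem[BST19]{BST19} N.~Buchbinder, D.~Segev and Y.~Tkach. Online algorithms for maximum cardinality matching with edge arrivals. \emph{Algorithmica}, 2019.

\bibitem[DJK13]{DJK13} N.~R. Devanur, K.~Jain and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

\bibitem[EFGT22]{EFGT22} T.~Ezra, M.~Feldman, N.~Gravin and Z.~G. Tang. Prophet matching with general arrivals. \emph{Mathematics of Operations Research}, 2022.

\bibitem[FLY26]{FLY26} Y.~Feng, H.~Li and Z.~Yang. Improved bounds for online matching with random edge arrivals. arXiv:2611.13571, 2026.

\bibitem[GKMSW19]{GKMSW19} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson and D.~Wajc. Online matching with general arrivals. In \emph{FOCS}, 2019.

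\bibitem[GS17]{GS17} G.~P. Guruganesh and S.~Singla. Online matroid intersection: Beating half for random arrival. In \emph{IPCO}, 2017.

\bibitem[KVV90]{KVV90} R.~M. Karp, U.~V. Vazirani and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[MMZ24]{MMZ24} W.~Ma, C.~MacRury and J.~Zhang. Online contention resolution schemes for network revenue management and combinatorial auctions. Preprint, 2024.

\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 2008.

\bibitem[PS26]{PS26} K.~Pashkovich and T.~Snow. Online algorithm for fractional matchings with edge arrivals in graphs of maximum degree three. arXiv:2602.07355, 2026.

\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

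\bibitem[RZ20]{RZ20} D.~Russo and J.~Zou. How much does your data exploration overfit? Controlling bias via information usage. \emph{IEEE Transactions on Information Theory}, 2020.

\bibitem[TU24]{TU24} T.~Tr\"obst and R.~Udwani. Almost tight bounds for online hypergraph matching. \emph{Operations Research Letters}, 2024. arXiv:2402.08775.

\bibitem[Udw26]{Udw26} R.~Udwani. Online matching with arbitrary stochastic rewards. arXiv:2611.03598, 2026.
\end{thebibliography}

\end{document}
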